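\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Proof}{\par\noindent{\em Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\def\Id{\mathbf{Id}}
\def\id{\mathbf{id}}
\def\eps{\varepsilon}
\def\vv{\mathbf{v}}
\def\e{\mathbf{e}}
\def\trace{\operatorname{trace}}
\def\dist{\operatorname{dist}}
\def\Eel{{\cal E}^{\rm el}_\eps}
\def\Ecr{{\cal E}^{\rm cr}}

\begin{document}

\begin{center}
\begin{Large}
{\bf A short proof of crystal cleavage in a two-dimensional model problem}
\end{Large}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Friedrich and Schmidt have classified the almost minimizers of a triangular Lennard-Jones lattice under uniaxial tension. Below a critical load they converge strongly to a homogeneous strain. Above it they split into two unstrained fragments, along a lattice line or, for a symmetric orientation of the lattice, along a Lipschitz graph. We give a short proof of this theorem, with rates of convergence. The elastic regime is treated by a pointwise inequality for the cell energy, and the crack is found as a level curve of the displacement. For one orientation the original statement overlooks that a fragment can make a half-turn. We show this by an example and prove the amended statement.
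\end{abstract}
\bigskip

\tableofcontents

\section{Introduction}

A brittle crystal under tension stretches slightly and then breaks, usually along a lattice plane. In the variational theory of fracture of Francfort and Marigo \cite{FM} such a preference is built into the surface energy. In an atomistic model it should follow from energy minimization alone.

Braides, Lew and Ortiz \cite{BLO} derived an effective cleavage law for cracks along prescribed planes. Friedrich and Schmidt \cite{FS} removed the assumption on the crack for a triangular lattice with nearest neighbor interactions. Their main result, \cite[Theorem 2.3]{FS}, identifies all almost minimizers in the sense of strong $H^1$ convergence. They later extended the cleavage law, but not this classification, to higher dimensions \cite{FS-d}. The $\Gamma$-convergence analysis in \cite{FS-Gamma} recovers the limiting configurations, but takes the necessary compactness from \cite{FS}. Continuum versions of the problem are studied by Mora-Corral \cite{MC} and Friedrich \cite{F}. We are not aware of a second proof of the theorem itself.

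The aim of this paper is to give a short one. It differs from the original proof in three respects.
\begin{itemize}
\item[(1)] We subtract the work of the tensile stress from the cell energy. The resulting pointwise inequality gives the energy asymptotics. It also controls the local rotation, so that subcritical convergence follows by integration. This replaces the reduced energy and its convex minorants, and in the elastic regime also geometric rigidity, Korn's inequality and the equiintegrability argument.
\item[(2)] We follow one level curve of the horizontal displacement from the bottom of the specimen to the top. It defines a lattice path with hardly more steps than the height requires, so almost every step is as steep as possible. This treats all orientations at once and replaces two separate geometric counting arguments.
\item[(3)] The boundedly many remaining defects are removed by a single Lipschitz extension instead of an iteration of rigidity estimates.
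\end{itemize}

Several ideas are taken from \cite{FS}: horizontal slicing, counting triangles of one type by their projections, a breaking threshold of order $\eps^{-1/2}$, the use of slices with exactly one broken triangle, healing defects before applying rigidity, and cutting a thin fragment into nearly square pieces. No result of \cite{FS} is assumed. Subtracting a null Lagrangian is a classical device, and the selection of rotations by a load is well known in traction problems, see e.g.\ \cite{MM}. The external results we use are McShane's extension theorem, standard Poincar\'e and trace inequalities, and the rigidity estimate of Friesecke, James and M\"uller \cite{FJM02}. The last one enters once, after the crack has been located.

One amendment is necessary. If a lattice direction is perpendicular to the load, the boundary condition of \cite{FS} may hold only a single column of atoms, and a fragment can then be turned by $180^\circ$ at negligible cost. For this orientation the theorem is false as stated in the arXiv version of \cite{FS}, to which we refer throughout. We prove that the half-turn is the only exception.

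The paper is organized as follows. Section \ref{sec:model} contains the model and the results, and Section \ref{sec:cell} the inequality for the cell energy. In Section \ref{sec:energy} we derive the cleavage law together with remainder terms. These are used in Section \ref{sec:conf} to determine the almost minimizers.

\section{The model and main results}\label{sec:model}

\subsection*{The discrete model}

Fix $\phi \in [0,\frac{\pi}{3})$ and let $\vv_1,\vv_2,\vv_3$ be the unit vectors at angles $\phi$, $\phi+\frac{\pi}{3}$, $\phi+\frac{2\pi}{3}$ from $\e_1$. Put ${\cal V} = \{\vv_1,\vv_2,\vv_3\}$, ${\cal L} = \Z\vv_1+\Z\vv_2$ and $\Omega = (0,l)\times(0,1)$ with $l > \frac{1}{\sqrt3}$. The \emph{atoms} are the points of $\eps{\cal L}\cap\Omega$, and a \emph{bond} is an unordered pair of atoms at distance $\eps$. A deformation $y : \eps{\cal L}\cap\Omega \to \R^2$ has the rescaled energy
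$$ {\cal E}_\eps(y) = \eps \sum_{{\rm bonds}\ \{x,x'\}} W\Big(\frac{|y(x)-y(x')|}{\eps}\Big). $$
The argument of $W$ is called the \emph{stretch} of the bond. We impose on $W : [0,\infty)\to[0,\infty]$ the hypotheses of \cite[Theorem 2.3]{FS}:
\begin{itemize}
\item[(i)] $W(r) = 0$ if and only if $r = 1$.
\item[(ii)] $W$ is continuous, and $C^4$ near $1$ with $\alpha := W''(1) > 0$. We write $\alpha' = W'''(1)$.
\item[(iii)] $W(r) = \beta + O(r^{-2})$ as $r\to\infty$, where $\beta > 0$.
\end{itemize}

Let ${\cal C}_\eps$ be the set of closed lattice triangles of side $\eps$ in $\Omega$, and $\Omega_\eps$ their union. A tilde denotes piecewise affine interpolation on $\Omega_\eps$. Giving half of the energy of each bond to each adjacent triangle leads to the cell energy
$$ W_\triangle(F) = \frac12 \sum_{\vv\in{\cal V}} W(|F\vv|). $$
Folding is penalized by a frame indifferent function $\chi \ge 0$ which vanishes near $SO(2)$ and near infinity and satisfies $\chi \ge c_\chi > 0$ near $O(2)\setminus SO(2)$. We set
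$$ {\cal E}^\chi_\eps(y) = {\cal E}_\eps(y) + \eps\sum_{\triangle\in{\cal C}_\eps}\chi(\nabla\tilde y|_\triangle). $$

\subsection*{Boundary values and scaling}

Let $a > 0$ and $a_\eps = \sqrt\eps\, a$. The class ${\cal A}(a_\eps)$ consists of the deformations with
$$ y_1(x) = (1+a_\eps)x_1 \quad\text{in the boundary layers } \{0 < x_1 \le \eps\} \text{ and } \{l-\eps \le x_1 < l\}. $$
If $\phi = 0$ we also require, as in \cite{FS}, that bonds within distance $\psi(\eps)$ of the left or right side have stretch at most $R_0$. Here $R_0 > 1$ is fixed and $\eps \ll \psi(\eps) \ll 1$. The rescaled displacement $u$ is defined by $y = \id + \sqrt\eps\, u$.

Throughout, $\eps$ is small. Constants $c, C > 0$ and the constants in $O(\cdot)$ may depend on the data, including the constant in \eqref{eq:almost-min} below, but not on $\eps$.

\subsection*{Limiting minimal energy and cleavage laws}

Let $\gamma = \vv_2\cdot\e_2$. Every lattice triangle projects onto an interval of length $\gamma\eps$ on the $x_2$-axis. Among the vectors $\vv \in \pm{\cal V}$, the maximal rise $\vv\cdot\e_2 = \gamma$ is attained only by $\vv_\gamma := \vv_2$ if $\phi\ne0$, and by $\vv_2$ and $\vv_3$ if $\phi = 0$. The energy asymptotics of \cite[Theorem 2.2]{FS} will be obtained along the way.

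\begin{theorem}\label{th:energy}
The infima of ${\cal E}_\eps$ and ${\cal E}^\chi_\eps$ over ${\cal A}(a_\eps)$ both equal
$$ \min\Big\{ \frac{\alpha l}{\sqrt3}a^2 + \frac{[6\alpha+7\alpha'-2(3\alpha-\alpha')\cos 6\phi]\,l}{27\sqrt3}\sqrt\eps\, a^3,\ \frac{2\beta}{\gamma}\Big\} + O(\eps). $$
\end{theorem}
To leading order the two branches meet at $a_{\rm crit} = \big(2\sqrt3\beta/(\alpha\gamma l)\big)^{1/2}$.

\subsection*{Limiting minimal configurations}

We call $y_\eps \in {\cal A}(a_\eps)$ a sequence of \emph{almost minimizers} if
\begin{equation}\label{eq:almost-min}
{\cal E}^\chi_\eps(y_\eps) = \inf\{{\cal E}^\chi_\eps(y) : y\in{\cal A}(a_\eps)\} + O(\eps).
\end{equation}
Let $F^a = \operatorname{diag}(a,-\frac a3)$. For a function $g$ on $[0,1]$ write
$$ \Omega^{(1)}[g] = \{x\in\Omega : x_1 < g(x_2)\}, \qquad \Omega^{(2)}[g] = \{x\in\Omega : x_1 > g(x_2)\}. $$
If the atoms of a boundary layer form a single column $\{x_1 = \xi\}$, which happens only for $\phi = \frac\pi6$, the \emph{half-turn} about this column is the substitution
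$$ y \mapsto \big(2(1+a_\eps)\xi,\,0\big) - y. $$
It preserves the boundary condition in that layer.

\begin{theorem}\label{th:main}
Let $a\ne a_{\rm crit}$ and let $y_\eps = \id+\sqrt\eps\,u_\eps$ be almost minimizers. There are $\bar u_\eps : \Omega\to\R^2$ with $|\{x\in\Omega_\eps : \bar u_\eps(x)\ne\tilde u_\eps(x)\}| = O(\eps)$ and $s_\eps,t_\eps\in\R$ with the following properties.
\begin{itemize}
\item[(i)] If $a < a_{\rm crit}$, then $\|\bar u_\eps - (0,s_\eps) - F^a\cdot\|_{H^1(\Omega)} = O(\eps^{1/4})$.
\item[(ii)] If $a > a_{\rm crit}$ and $\phi\ne0$, there are affine functions $g_\eps : [0,1]\to(0,l)$, with the lines $x_1 = g_\eps(x_2)$ parallel to $\vv_\gamma$, such that
\begin{equation}\label{eq:main}
\|\bar u_\eps - (0,s_\eps)\|_{H^1(\Omega^{(1)}[g_\eps])} + \|\bar u_\eps - (al,t_\eps)\|_{H^1(\Omega^{(2)}[g_\eps])}
\end{equation}
is $O(\sqrt\eps)$. If $\phi = \frac\pi6$, it may be necessary first to apply the half-turn to $\tilde y_\eps$ on a fragment $\Omega^{(i)}[g_\eps]$ whose boundary layer is a single column.
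\item[(iii)] If $a > a_{\rm crit}$ and $\phi = 0$, there are Lipschitz functions $g_\eps : [0,1]\to(0,l)$ with $g_\eps' = \pm\frac{1}{\sqrt3}$ a.e.\ such that \eqref{eq:main} is $O(\sqrt{\eps/\psi(\eps)})$.
\end{itemize}
\end{theorem}

Apart from the rates and the half-turn, this is \cite[Theorem 2.3]{FS}.
\smallskip

\noindent{\bf Example.} The half-turn cannot be omitted. Let $\phi = \frac\pi6$ and $a > a_{\rm crit}$. The left layer then contains only the column $x_1 = \frac{\sqrt3}{2}\eps$. Take the configuration of Lemma \ref{lem:upper} below, cleaved along a vertical line near $x_1 = \frac l2$, and apply the half-turn to its left fragment. The boundary conditions still hold, and neither $W$ nor $\chi$ changes inside the fragments. The cut bonds now have stretch of order $\eps^{-1}$. So this is still an almost minimizer, but the first component of $\tilde u_\eps$ tends to $-\infty$ on the left half of $\Omega$.
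\smallskip

For bounded displacements the exception disappears, and we recover the description of the limits in \cite[Corollary 2.4]{FS}. As in \cite{FS-Gamma}, the bound is imposed on $u_\eps$.

\begin{corollary}\label{cor}
If in addition $\sup_\eps\|u_\eps\|_\infty < \infty$, a subsequence of $\tilde u_\eps$ converges in measure to a function $u$ of the following form, with $s,t\in\R$. For $a < a_{\rm crit}$, $u(x) = F^ax+(0,s)$. For $a > a_{\rm crit}$, $u = (0,s)$ on $\Omega^{(1)}[g]$ and $u = (al,t)$ on $\Omega^{(2)}[g]$. Here $g : [0,1]\to[0,l]$ describes a line parallel to $\vv_\gamma$ if $\phi\ne0$, and is $\frac{1}{\sqrt3}$-Lipschitz if $\phi = 0$. Every such $u$ is a limit of almost minimizers.
\end{corollary}

\section{Elementary properties of the cell energy}\label{sec:cell}

We put
$$ F_\eps = \Id+\sqrt\eps F^a, \qquad \sigma = \frac{\alpha a_\eps}{2}, \qquad \Eel = \frac{4l}{\sqrt3\,\eps}W_\triangle(F_\eps), \qquad \Ecr = \frac{2\beta}{\gamma}. $$
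To leading order, $\sigma\,\e_1\otimes\e_1$ is the stress at $F_\eps$.

\begin{lemma}\label{lem:cell}
For sufficiently small $\delta > 0$ the following holds. If $\dist(F,O(2)) > \delta$, then $W_\triangle(F)\ge c$. If $\dist(F,O(2))\le\delta$, then $W_\triangle(F)\ge c\dist^2(F,O(2))$ and
\begin{equation}\label{eq:tilt}
W_\triangle(F) \ge W_\triangle(F_\eps) + \sigma(F_{11}-1-a_\eps) - C\eps^2.
\end{equation}
If $\dist(F,SO(2))\le\delta$, one may add $c\sqrt\eps\,|F-F_\eps|^2$ to the right hand side of \eqref{eq:tilt}.
\end{lemma}

\Proof Write $F = QU$ with $Q\in O(2)$ and $U = \sqrt{F^TF}$. Then $W_\triangle(F) = W_\triangle(U)$ and $\dist(F,O(2)) = |U-\Id|$. The three numbers $|F\vv|^2$ determine $U^2$ linearly, and $W$ is bounded below by a positive constant outside any neighborhood of $1$. This gives the first claim.

For symmetric $H$ we have
$$ D^2W_\triangle(\Id)[H,H] = \frac\alpha2\sum_{\vv\in{\cal V}}(\vv\cdot H\vv)^2 = \frac{3\alpha}{16}\big(2|H|^2+(\trace H)^2\big). $$
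So $W_\triangle$ is uniformly convex on the symmetric matrices near $\Id$, which gives the quadratic bound. The same formula shows $DW_\triangle(F_\eps)[H] = \sigma H_{11}+O(\eps|H|)$. By convexity and Young's inequality,
$$ W_\triangle(U) \ge W_\triangle(F_\eps)+\sigma(U_{11}-1-a_\eps)+c|U-F_\eps|^2-C\eps^2. $$
With the unit vector $n = Q^T\e_1$ and $U_{11} \ge \frac12$ we have
$$ U_{11}-F_{11} = \tfrac12|n-\e_1|^2U_{11}-n_2U_{12} \ge \tfrac18|n-\e_1|^2-2|U-F_\eps|^2. $$
Since $\sigma$ is small, we obtain \eqref{eq:tilt} with the additional term $c|U-F_\eps|^2+\frac\sigma8|n-\e_1|^2$. If $Q$ is a rotation, then $|Q-\Id| = \sqrt2\,|n-\e_1|$, and this term dominates $c\sqrt\eps\,|F-F_\eps|^2$. \eop

We fix $\delta < \frac12$ so that also $\chi\ge c_\chi$ within distance $\delta$ of $O(2)\setminus SO(2)$.

\begin{lemma}\label{lem:expansion}
$W_\triangle(F_\eps) = \frac\alpha4a_\eps^2+\frac{1}{108}\big[6\alpha+7\alpha'-2(3\alpha-\alpha')\cos6\phi\big]a_\eps^3+O(\eps^2)$.
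\end{lemma}

\Proof If $\vv$ has angle $\theta$ and $q = \cos2\theta$, then
$$ |F_\eps\vv| = 1+\tfrac13(1+2q)a_\eps+\tfrac29(1-q^2)a_\eps^2+O(a_\eps^3). $$
Insert this in the Taylor expansion of $W$ and sum over ${\cal V}$, using $\sum q = 0$, $\sum q^2 = \frac32$ and $\sum q^3 = \frac34\cos6\phi$. \eop

\section{Limiting minimal energy and cleavage laws}\label{sec:energy}

By Lemma \ref{lem:expansion}, the expression in Theorem \ref{th:energy} is $\min\{\Eel,\Ecr\}+O(\eps)$.

\subsection*{The upper bound}

Consider a polygon $x_1 = g(x_2)$ whose vertices are midpoints of lattice edges in direction $\vv_1$ and whose steps $\eps\vv$, $\vv\in{\cal V}$, have maximal rise. We call it a \emph{cut} if it keeps horizontal distance $2\eps$ from the left and right sides of $\Omega$, or $2\psi(\eps)$ if $\phi = 0$. Cuts exist because $l > \frac{1}{\sqrt3}$.

\begin{lemma}\label{lem:upper}
Fix $s,t\in\R$. The deformation $y^{\rm el}(x) = F_\eps x+(0,\sqrt\eps s)$ satisfies ${\cal E}^\chi_\eps(y^{\rm el}) = \Eel+O(\eps)$. Let $y^{\rm cr}$ have rescaled displacement $(0,s)$ to the left and $(al,t)$ to the right of a cut, except that $y^{\rm cr}_1 = (1+a_\eps)x_1$ in the boundary layers. Then ${\cal E}^\chi_\eps(y^{\rm cr}) = \Ecr+O(\eps)$. Both deformations belong to ${\cal A}(a_\eps)$.
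\end{lemma}

\Proof There are $\frac{2l}{\sqrt3\eps^2}+O(\eps^{-1})$ bonds in each direction, which gives the first claim. A cut crosses two bonds per step, so $\frac{2}{\gamma\eps}+O(1)$ in total. Their stretch is at least $c/\sqrt\eps$, so $W = \beta+O(\eps)$ on each. The $O(\eps^{-1})$ bonds touching a boundary layer have stretch $1+O(\sqrt\eps)$, and all others have stretch $1$. All gradients are close to $\Id$ or large, so $\chi$ does not contribute. \eop

\subsection*{The lower bound}

We first choose a domain on whose lateral sides the boundary condition holds exactly.

\begin{lemma}\label{lem:paths}
The left and right boundary layers, extended vertically, contain infinite paths of lattice edges of the form $x_1 = b^-(x_2)$ and $x_1 = b^+(x_2)$, where $b^\pm$ are $2$-Lipschitz. Unless the layer is a single column, all edges $\eps\vv$ of its path satisfy $|\vv\cdot\e_1|\ge c_1$ for some $c_1 = c_1(\phi) > 0$.
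\end{lemma}

\Proof Let $\phi\ne\frac\pi6$. Then $\e_2$ lies strictly between two vectors $\vv,\vv'\in\pm{\cal V}$ which enclose an angle $\frac\pi3$. Since $\vv\cdot\e_1 > 0 > \vv'\cdot\e_1$ and $(\vv-\vv')\cdot\e_1\le1$, from any lattice point of a layer one of the steps $\eps\vv$, $\eps\vv'$ stays in the layer. The same holds for the downward steps $-\eps\vv$, $-\eps\vv'$. If $\phi = \frac\pi6$, a layer contains one or two columns. Take the column, or the zigzag between the two. \eop

Let
$$ \Omega^* = \{x : \eps\le x_2\le1-\eps,\ b^-(x_2)\le x_1\le b^+(x_2)\}, $$
and let $S_t$ be its horizontal slice at height $t$. We ignore the finitely many heights of atoms. From now on a \emph{triangle} is a lattice triangle whose interior meets $\Omega^*$. All of these belong to ${\cal C}_\eps$. The triangles fall into two types, each consisting of translates of one triangle, and triangles with a common side have different types.

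Fix $y\in{\cal A}(a_\eps)$. A triangle is \emph{elastic} if $\dist(\nabla\tilde y,O(2))\le\delta$ on it. By Lemma \ref{lem:cell} we can choose $c_0 > 0$ such that $W_\triangle\ge c_0$ on inelastic triangles and $W\ge2c_0$ on $[2,\infty)$. The \emph{opening} of a bond $\{x,x'\}$ is $|y_1(x)-y_1(x')|/\eps$, which is at most its stretch. Put
$$ \rho = \frac{c_0}{16\sigma}, $$
a number of order $\eps^{-1/2}$, and define:
\begin{itemize}
\item ${\cal B}$ is the set of triangles of type one having at least two sides with opening larger than $\rho$. In each of them we \emph{mark} two such sides.
\item ${\cal Z}$ is the set of inelastic triangles with at most one marked side.
\item $V = W_\triangle(\nabla\tilde y)$ on elastic triangles, $V = \frac{c_0}{2}$ on triangles in ${\cal Z}$, and $V = 0$ elsewhere.
\item $k(t)$ is the number of triangles in ${\cal B}$ that meet the line $x_2 = t$. We set $I = \{k\ge1\}\subset(0,1)$ and $m = \int k\,dt = \gamma\eps\,\#{\cal B}$, so that $m \ge |I|$.
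\end{itemize}

\begin{lemma}\label{lem:lower}
We have
\begin{align}
{\cal E}_\eps(y) &\ge (\Ecr-C\eps)\,m+\frac{c_0}{2}\eps\,\#{\cal Z}+\frac{4}{\sqrt3\,\eps}\int_{\Omega^*}V, \label{eq:split}\\
\frac{4}{\sqrt3\,\eps}\int_{\Omega^*}V &\ge (1-|I|)\,\Eel-C\eps. \label{eq:slices}
\end{align}
\end{lemma}

\Proof There are $2\#{\cal B}$ marked bonds, each with $W\ge\beta-C\eps$. They give the first term in \eqref{eq:split}. Share the energy of every unmarked bond equally between the adjacent triangles. An elastic triangle has no marked side and receives $\eps W_\triangle$. A triangle in ${\cal Z}$ receives at least $\eps c_0$: this is clear if no side is marked, and if one is, another side has opening larger than $\rho/2\ge2$. As triangles have area $\frac{\sqrt3}{4}\eps^2$, \eqref{eq:split} follows.

Let $t\in(\eps,1-\eps)\setminus I$. A side met by $S_t$ either lies on one of the two paths or belongs to a triangle of type one outside ${\cal B}$. In both cases it is unmarked and has opening at most $2\rho$. Each triangle met by $S_t$ has two such sides. So it is elastic or in ${\cal Z}$, and $\partial_1\tilde y_1\le4\rho$ on it. Therefore
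$$ V\ge W_\triangle(F_\eps)+\sigma(\partial_1\tilde y_1-1-a_\eps)-C\eps^2 \quad\text{on } S_t. $$
Indeed, on elastic triangles this is \eqref{eq:tilt}, and on ${\cal Z}$ the right hand side is at most $4\sigma\rho+O(\eps) < \frac{c_0}{2}$. By the boundary condition the middle term has integral zero over $S_t$. Since $S_t$ has length at least $l-2\eps$, integration in $t$ gives \eqref{eq:slices}. \eop

\noindent{\em Proof of Theorem \ref{th:energy}.} Combining \eqref{eq:split} and \eqref{eq:slices} we find
\begin{equation}\label{eq:lower}
{\cal E}_\eps(y) \ge |I|\,\Ecr+(1-|I|)\,\Eel+c\,(m-|I|)+c\,\eps\,\#{\cal Z}-C\eps.
\end{equation}
The right hand side is at least $\min\{\Eel,\Ecr\}-C\eps$. Since ${\cal E}_\eps\le{\cal E}^\chi_\eps$, Lemmas \ref{lem:expansion} and \ref{lem:upper} complete the proof. \eop

\section{Limiting minimal energy configurations}\label{sec:conf}

Let $a\ne a_{\rm crit}$ and let $y = y_\eps$ be almost minimizers. A triangle is a \emph{defect} if $\dist(\nabla\tilde y,SO(2)) > \delta$ on it. Let $d = \dist(\nabla\tilde y,O(2))$ on elastic triangles and $d = 0$ elsewhere.

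\begin{lemma}\label{lem:count}
All but $O(1)$ defects have a marked side, and $\#{\cal Z} = O(1)$. If $a < a_{\rm crit}$, there are only $O(1)$ defects. If $a > a_{\rm crit}$, then
\begin{equation}\label{eq:super}
1-|I| = O(\eps), \qquad m-|I| = O(\eps), \qquad \int_{\Omega^*}d^2 = O(\eps^2).
\end{equation}
\end{lemma}

\Proof By Theorem \ref{th:energy}, both ${\cal E}^\chi_\eps(y)$ and ${\cal E}_\eps(y)$ equal $\min\{\Eel,\Ecr\}+O(\eps)$. Their difference shows that only $O(1)$ elastic triangles are defects. From \eqref{eq:lower} we get $\#{\cal Z} = O(1)$ and $m-|I| = O(\eps)$. Since $|\Eel-\Ecr|\ge c$, it also gives $|I| = O(\eps)$ if $a < a_{\rm crit}$, and $1-|I| = O(\eps)$ if $a > a_{\rm crit}$. In the first case $\#{\cal B} = O(1)$. In the second case \eqref{eq:split} yields $\int V = O(\eps^2)$, and $V\ge cd^2$. \eop

\subsection*{The crack}

\begin{lemma}\label{lem:crack}
Let $a > a_{\rm crit}$. There is a function $g = g_\eps$ of the form described in Theorem \ref{th:main}(ii) or (iii) such that all but $O(1)$ defects lie within distance $O(\eps)$ of the curve $x_1 = g(x_2)$. If $\phi = 0$, then $\frac12\psi(\eps)\le g\le l-\frac12\psi(\eps)$.
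\end{lemma}

\Proof The function $\tilde u_1$ is $O(\eps)$ on the left side of $\Omega^*$ and $al+O(\eps)$ on the right side. Choose $\tau\in(\frac25al,\frac35al)$ different from its values at the corners of the polygons $\triangle\cap\Omega^*$. The level set $\{\tilde u_1 = \tau\}$ in $\Omega^*$ consists of disjoint polygonal loops and arcs, and meets each triangle in at most one segment. It avoids the lateral sides and has an odd number of endpoints on the bottom side. Hence it contains an arc $\Gamma$ from the bottom to the top.

1. \emph{$\Gamma$ meets only $O(1)$ elastic triangles.} Call a height $t\in(\eps,1-\eps)$ \emph{good} if $k(t) = 1$, $S_t$ misses ${\cal Z}$, and $\int_{S_t}d\le\frac14a_\eps l$. By Lemma \ref{lem:count} and the inequalities of Cauchy--Schwarz and Chebyshev, the other heights in $(0,1)$ have measure $O(\eps)$.

On a good slice every inelastic triangle has two marked sides, and the slice crosses at least one of them. So this triangle is the unique triangle of ${\cal B}$ on the slice or one of its two neighbors there. Consequently each elastic triangle on the slice is joined to one of its ends through elastic triangles. On these $\partial_1\tilde y_1\le1+d$. Integrating from the respective end we obtain
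\begin{equation}\label{eq:gap}
\tilde u_1\le\tfrac14al+O(\eps) \quad\text{or}\quad \tilde u_1\ge\tfrac34al-O(\eps)
\end{equation}
at every point of a good slice that lies in an elastic triangle.

Let $\triangle$ be an elastic triangle met by $\Gamma$. It can be joined to a good slice by a path of length $O(\eps)$ in $\Omega^*$. As $|\nabla\tilde u_1|\le C/\sqrt\eps$ on elastic triangles, \eqref{eq:gap} has two consequences. First, $\triangle$ itself meets no good slice. Second, the path cannot stay in elastic triangles, so $\triangle$ is within distance $O(\eps)$ of a triangle of ${\cal B}\cup{\cal Z}$.

By the first fact, the projections of all such $\triangle$ onto the $x_2$-axis cover a set of measure $O(\eps)$. This set is a union of intervals of length $\gamma\eps$, so an $O(\eps)$-neighborhood $P$ of it also has measure $O(\eps)$. Since
$$ \int_Pk\,dt\le|P|+m-|I| = O(\eps), $$
only $O(1)$ triangles of ${\cal B}$ project into $P$. The claim now follows from the second fact and $\#{\cal Z} = O(1)$.

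2. \emph{Almost every step has maximal rise.} Let $z_1,\ldots,z_n$ be the centers of the triangles of type one along $\Gamma$, in order. They are distinct, and $z_{i+1}-z_i\in\pm\eps{\cal V}$ because the types alternate. A triangle of type one outside ${\cal B}$ is elastic or in ${\cal Z}$. By Step 1, all but $O(1)$ of our $n$ triangles therefore belong to ${\cal B}$, and $n\gamma\eps\le m+C\eps\le1+C\eps$. If $n'$ of the steps do not have maximal rise, then
$$ 1-C\eps \le (z_n-z_1)\cdot\e_2 \le n\gamma\eps-c\,n'\eps \le 1+C\eps-c\,n'\eps. $$
Thus $n' = O(1)$ and $n\ge\#{\cal B}-C$. In particular, $\Gamma$ meets all but $O(1)$ triangles of ${\cal B}$.

Replace the $n'$ exceptional steps by $\eps\vv_2$, and prolong the polygon by such steps at both ends. This moves each $z_i$ by $O(\eps)$ and produces a curve $x_1 = g(x_2)$ with the required slopes. By Lemma \ref{lem:count}, all but $O(1)$ defects are within $O(\eps)$ of it. Conversely, each of its points with $0\le x_2\le1$ is within $O(\eps)$ of a marked bond. If $\phi = 0$, the bound $R_0$ on the stretch now gives the stated range of $g$. If $\phi\ne0$, then $g$ is affine with $|g'| < \frac{1}{\sqrt3} < l$, and a shift by $O(\eps)$ achieves $0 < g < l$ on $[0,1]$. \eop

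\subsection*{Healing and extension}

We consider domains
\begin{equation}\label{eq:D}
D = \{x : x_2\in J,\ b(x_2)\le x_1\le f(x_2)\}\subset\Omega^*,
\end{equation}
where $b = b^-$, $f$ is $2$-Lipschitz and $J$ is a closed interval with $|J|\ge\frac12$. Such a domain is filled by the curves $x_1 = f_\lambda(x_2)$, where $f_\lambda = (1-\lambda)b+\lambda f$ is $2$-Lipschitz for $0\le\lambda\le1$. Recall McShane's theorem \cite{McS}: a real Lipschitz function on a subset of $\R^2$ extends to $\R^2$ with the same Lipschitz constant.

\begin{lemma}\label{lem:heal}
Suppose that at most $N$ defects meet $D$ and that $f-b\ge K_0\eps$, where $K_0 = 8(N+1)$. Let $H$ be the $K_0\eps$-neighborhood of these defects. Then $\tilde y|_{D\setminus H}$ has an extension $\hat y : \R^2\to\R^2$ whose Lipschitz constant depends only on $N$.
\end{lemma}

\Proof Outside the defects $|\nabla\tilde y|\le2$. So it suffices to join any $x,x'\in D\setminus H$ by a path in $D$ of length at most $C(N)|x-x'|$ which avoids the defects. If $|x-x'|\le\eps$, follow the curve through $x$ to the height of $x'$ and continue horizontally. This path has length at most $5|x-x'| < K_0\eps$.

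Otherwise, move $x$ and $x'$ along their curves by at most $(N+1)\eps$ in height, to heights $t$ and $t'$ whose slices miss the defects. These arcs are shorter than $K_0\eps$. Let $\lambda$ be the parameter of $x$, and $h$ the minimum of $f-b$ between $t$ and $t'$. Between these heights each defect blocks a set of parameters of diameter at most $3\eps/h$. So there is an unblocked $\mu\in[0,1]$ with $|\mu-\lambda|\le4(N+1)\eps/h\le\frac12$. Since $(f-b)(t)\le h+4|t-t'|$,
$$ |f_\mu(t)-f_\lambda(t)|\le4(N+1)\eps+2|t-t'|. $$
Connect the two arcs through the two slices and the curve $f_\mu$. The total length is at most $C(N)(\eps+|x-x'|)$. \eop

The next lemma turns a gradient estimate on $D$ into the conclusion we need.

\begin{lemma}\label{lem:extend}
In the setting of Lemma \ref{lem:heal}, let $N = O(1)$ and $1-|J| = O(\eps)$. Let $G : [0,1]\to(0,l]$ be $1$-Lipschitz with $G-f = O(\eps)$ on $J$, and put $U = \Omega^{(1)}[G]$. Assume that
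$$ \int_D|\nabla\hat y-A|^2\le\theta $$
with $A\in\{\Id,F_\eps\}$ and $\theta\ge\eps^2$. Then there are $\zeta\in\R$ and $\bar y\in H^1(U;\R^2)$, equal to $\tilde y$ outside a set of area $O(\eps)$, such that $\|\bar y-A\cdot-(0,\zeta)\|^2_{H^1(U)}$ is at most $C\theta/\min G$. If $G$ is affine, it is at most $C\theta$.
\end{lemma}

\Proof Shrink $D$ to $D'$ by removing $\eps$ from both ends of $J$ and $3\eps$ from both ends of each slice. Triangles meeting $D'$ lie in $D$. Let $r : \overline U\to D'$ first project $x_2$ onto the shortened interval and then $x_1$ onto the shortened slice. This map is uniformly Lipschitz, moves points by $O(\eps)$, and is the identity outside a set of area $O(\eps)$. Put $w = \hat y-A\cdot$, $\bar w = w\circ r$ and $\bar y = A\cdot+\,\bar w$.

The preimage of a triangle under $r$ has area $O(\eps^2)$. Moreover $w$ is uniformly Lipschitz, and it is affine on all but $O(1)$ triangles in $D$. Hence
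$$ \int_U|\nabla\bar w|^2\le C\eps^2\sum_{\triangle\subset D}\|\nabla w\|^2_{L^\infty(\triangle)}\le C\theta. $$
Each point $r(0,t)$ is within $O(\eps)$ of a point of the left side of $D$ outside $H$, where $w_1 = O(\eps)$ by the boundary condition. So $\bar w_1(0,t) = O(\eps)$, and integration along slices gives $\|\bar w_1\|^2_{L^2(U)}\le C\theta$.

For $\bar w_2$ we use that the Poincar\'e constant of a convex planar domain is at most its diameter \cite{PW}. If $G$ is affine, we apply this to $U$. In general we apply it to $(0,G_0)\times(0,1)$ with $G_0 = \min G$, and then use on each slice
$$ \int_0^{G(t)}\varphi^2\le\frac{2l}{G_0}\int_0^{G_0}\varphi^2+2l^2\int_0^{G(t)}(\varphi')^2 $$
with $\varphi = \bar w_2(\cdot,t)-\zeta$. \eop

\subsection*{Strong convergence}

We use the rigidity estimate \cite[Theorem 3.1]{FJM02}: for a bounded Lipschitz domain $Q\subset\R^2$ and $v\in H^1(Q;\R^2)$ there is $R\in SO(2)$ with
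\begin{equation}\label{eq:FJM}
\int_Q|\nabla v-R|^2\le C(Q)\int_Q\dist^2(\nabla v,SO(2)).
\end{equation}
The constant is invariant under dilations and uniform over domains that are bi-Lipschitz equivalent with uniform constants, see \cite[Theorem 6]{FJM06}.

\begin{lemma}\label{lem:fragment}
Let $a > a_{\rm crit}$ and let $g$ be as in Lemma \ref{lem:crack}. Either $g$ is constant and $g = O(\eps)$, or Lemma \ref{lem:extend} applies with $G = g$, $A = \Id$ and $\theta = C\eps^2$. If the left layer is a single column, a half-turn may have to be applied first.
\end{lemma}

\Proof Choose $C_1\ge1$ and $N$, independent of $\eps$, such that at most $N$ defects meet $\{x_1\le g(x_2)-C_1\eps\}$. For a large constant $K\ge K_0$ put
$$ f = g-C_1\eps, \qquad J = \{t\in[\eps,1-\eps] : f(t)\ge(K+1)\eps\}. $$
By the form of $g$, either we are in the first alternative or $J$ is an interval with $1-|J| = O(\eps)$. In the latter case define $D$ by \eqref{eq:D}. Lemma \ref{lem:heal}, \eqref{eq:super} and $|H| = O(\eps^2)$ give
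$$ \int_D\dist^2(\nabla\hat y,SO(2))\le C\eps^2. $$
Here and in the rest of the proof, $c$ and $C$ do not depend on $K$.

Bisect $J$, and go on bisecting any subinterval that is longer than the minimum of $f-b$ on it. Since $f-b$ is Lipschitz and lies between $K\eps$ and $l$, each resulting interval has length comparable to the values of $f-b$ on it. Let $J_1,J_2,\ldots$ be the unions of two consecutive intervals, $h_j = |J_j|\ge cK\eps$, and $Q_j = \{x\in D : x_2\in J_j\}$. The map $(\lambda h_j,t)\mapsto(f_\lambda(t),t)$ from a square of side $h_j$ onto $Q_j$ is uniformly bi-Lipschitz. So \eqref{eq:FJM} provides rotations $R^j$ with
\begin{equation}\label{eq:delta}
\sum_j\delta_j\le C\eps^2, \qquad\text{where } \delta_j = \int_{Q_j}|\nabla\hat y-R^j|^2.
\end{equation}

By the trace and Poincar\'e inequalities, $\hat y-R^j\cdot$ minus a suitable constant has squared $L^2$ norm at most $Ch_j\delta_j$ on the left side of $Q_j$. For large $K$ we have $(b(t),t)\notin H$ for at least half of the $t\in J_j$. At these points the first component of that function is
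$$ (1+a_\eps-R^j_{11})\,b(t)-R^j_{12}\,t-{\rm const}. $$
As $0 < b\le\eps$, it follows that
\begin{equation}\label{eq:R}
h_j^2|R^j_{12}|^2\le C\delta_j+C\eps^2(1+a_\eps-R^j_{11})^2.
\end{equation}
In particular each $R^j$ is within $C/K$ of $\Id$ or of $-\Id$. Since $|Q_j\cap Q_{j+1}|\ge cK^2\eps^2$, \eqref{eq:delta} also gives $|R^j-R^{j+1}|\le C/K$. For large $K$ the sign is thus the same for all $j$.

Suppose that it is negative. If the left layer is a single column, the half-turn reverses the sign and preserves \eqref{eq:delta} and the left boundary condition, hence also \eqref{eq:R}. Otherwise Lemma \ref{lem:paths} provides at least $c/\eps$ triangles in $D\setminus H$ with a side $\eps\vv$ on the left path and $|\vv\cdot\e_1|\ge c_1$. On these $\e_1\cdot\nabla\hat y\,\vv = (1+a_\eps)\,\vv\cdot\e_1$, so $|\nabla\hat y-R^j|\ge c_1$ for large $K$. Then $\sum_j\delta_j\ge c\eps$, contradicting \eqref{eq:delta}.

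So we may assume that the sign is positive. Then $|R^j-\Id|\le2|R^j_{12}|$, and for large $K$ absorption in \eqref{eq:R} yields
$$ h_j^2|R^j-\Id|^2\le C\delta_j+C\eps^2a_\eps^2. $$
There are $O(\eps^{-1})$ indices $j$. Summing over them we get $\int_D|\nabla\hat y-\Id|^2\le C\eps^2$. \eop

Below the critical load no rigidity estimate is needed.

\begin{lemma}\label{lem:elastic}
If $a < a_{\rm crit}$, Lemma \ref{lem:extend} applies with $D = \Omega^*$, $G = l$, $A = F_\eps$ and $\theta = C\eps^{3/2}$.
\end{lemma}

\Proof By Lemma \ref{lem:count} we can apply Lemma \ref{lem:heal} to $D = \Omega^*$ with $N = O(1)$. We integrate the improved form of \eqref{eq:tilt} over $D\setminus H$:
\begin{align*}
c\sqrt\eps\int_{D\setminus H}|\nabla\hat y-F_\eps|^2
&\le \frac{\sqrt3\,\eps}{4}{\cal E}_\eps(y)-|D\setminus H|\,W_\triangle(F_\eps) \\
&\qquad -\sigma\int_{D\setminus H}(\partial_1\hat y_1-1-a_\eps)+C\eps^2.
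\end{align*}
The first two terms on the right add up to $O(\eps^2)$, because ${\cal E}_\eps(y) = \Eel+O(\eps)$ and $|D\setminus H| = l-O(\eps)$. The Lipschitz function $\hat y_1-(1+a_\eps)x_1$ vanishes on the lateral sides of $D$ except on a set of length $O(\eps)$, where it is therefore $O(\eps)$. So the integral of its $x_1$-derivative over $D$ is $O(\eps^2)$. Since $|H| = O(\eps^2)$ and $\nabla\hat y$ is bounded, the claim follows. \eop

\noindent{\em Proof of Theorem \ref{th:main}.} We take $\bar y$ and $\zeta$ from Lemma \ref{lem:extend} and set $\bar u_\eps = (\bar y-\id)/\sqrt\eps$ and $s_\eps = \zeta/\sqrt\eps$. Then (i) follows from Lemma \ref{lem:elastic}.

For $a > a_{\rm crit}$, Lemma \ref{lem:crack} provides $g_\eps$, and Lemma \ref{lem:fragment} gives the estimate on $\Omega^{(1)}[g_\eps]$. Here $g_\eps$ is affine in case (ii), and $\min g_\eps\ge\frac12\psi(\eps)$ in case (iii). In the first alternative of Lemma \ref{lem:fragment} the fragment has area $O(\eps)$, and we set $\bar u_\eps = 0$ on it and $s_\eps = 0$. For the right fragment apply the same argument to
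$$ x\mapsto\big((1+a_\eps)l,\,1\big)-y\big((l,1)-x\big). $$
This deformation satisfies the same boundary conditions on a translated lattice, and the position of the lattice played no role. \eop

\noindent{\em Proof of Corollary \ref{cor}.} If $a < a_{\rm crit}$, the bound on $u_\eps$ bounds $s_\eps$, and we pass to a convergent subsequence. If $a > a_{\rm crit}$, we may assume that $g_\eps\to g$ uniformly. If $\Omega^{(i)}[g]$ is nonempty, it contains a disc. After a half-turn $\tilde u_\eps$ would vary by order $\eps^{-1/2}$ on this disc, so none is needed for small $\eps$. The corresponding constants $s_\eps$ or $t_\eps$ are then bounded, and a subsequence converges.

Conversely, every $g$ as in the statement is a uniform limit of cuts. So the deformations of Lemma \ref{lem:upper}, which are almost minimizers in the respective regime, approximate every $u$ in the list. \eop

\begin{thebibliography}{99}

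\bibitem{BLO} {\sc A.~Braides, A.~Lew, M.~Ortiz}.
{\em Effective cohesive behavior of layers of interatomic planes}.
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 180} (2006), 151--182.

\bibitem{FM} {\sc G.~A.~Francfort, J.-J.~Marigo}.
{\em Revisiting brittle fracture as an energy minimization problem}.
J.\ Mech.\ Phys.\ Solids {\bf 46} (1998), 1319--1342.

\bibitem{F} {\sc M.~Friedrich}.
{\em A derivation of linearized Griffith energies from nonlinear models}.
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 225} (2017), 425--467.

\bibitem{FS} {\sc M.~Friedrich, B.~Schmidt}.
{\em An atomistic-to-continuum analysis of crystal cleavage in a two-dimensional model problem}.
J.\ Nonlinear Sci.\ {\bf 24} (2014), 145--183. arXiv:1108.3696.

\bibitem{FS-d} {\sc M.~Friedrich, B.~Schmidt}.
{\em An analysis of crystal cleavage in the passage from atomistic models to continuum theory}.
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 217} (2015), 263--308.

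\bibitem{FS-Gamma} {\sc M.~Friedrich, B.~Schmidt}.
{\em On a discrete-to-continuum convergence result for a two dimensional brittle material in the small displacement regime}.
Netw.\ Heterog.\ Media {\bf 10} (2015), 321--342.

\bibitem{FJM02} {\sc G.~Friesecke, R.~D.~James, S.~M\"uller}.
{\em A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}.
Comm.\ Pure Appl.\ Math.\ {\bf 55} (2002), 1461--1506.

\bibitem{FJM06} {\sc G.~Friesecke, R.~D.~James, S.~M\"uller}.
{\em A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence}.
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 180} (2006), 183--236.

\bibitem{MM} {\sc C.~Maor, M.~G.~Mora}.
{\em Reference configurations vs.\ optimal rotations: a derivation of linear elasticity from finite elasticity for all traction forces}.
arXiv:2008.12023.

\bibitem{McS} {\sc E.~J.~McShane}.
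{\em Extension of range of functions}.
Bull.\ Amer.\ Math.\ Soc.\ {\bf 40} (1934), 837--842.

\bibitem{MC} {\sc C.~Mora-Corral}.
{\em Explicit energy-minimizers of incompressible elastic brittle bars under uniaxial extension}.
C.\ R.\ Math.\ Acad.\ Sci.\ Paris {\bf 348} (2010), 1045--1048.

\bibitem{PW} {\sc L.~E.~Payne, H.~F.~Weinberger}.
{\em An optimal Poincar\'e inequality for convex domains}.
Arch.\ Rational Mech.\ Anal.\ {\bf 5} (1960), 286--292.

\end{thebibliography}

\end{document}
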